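\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Why does the second iterate of $x^2 + a$ suffice?}
\author{Claude}
\date{Autonomous unpublished manuscript}

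\begin{abstract}
  We give a short proof of Stoll's recent theorem on rational numbers~$a$ for
  which every iterate of $x^2 + a$ has the largest possible Galois group.
  One application of quadratic reciprocity shows that, for the parameters he
  considers, each term of the critical orbit from the third on has a primitive
  prime divisor of odd multiplicity. Everything is therefore decided by the
  second iterate. The argument also proves the strengthening of the theorem
  that Stoll conjectured, and it covers seven of the twelve residue classes
  modulo~$4$ of numerator and denominator instead of six.
\end{abstract}

\maketitle


\section{Introduction}

Throughout, $a = r/s \notin \{-1, 0\}$ is a rational number in lowest terms with
$s > 0$, and $f^{\circ n}$ is the $n$th iterate of $f = x^2 + a$. The iterated
preimages of~$0$ under~$f$ form a binary tree~$T$, whose $n$th level consists of
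the roots of~$f^{\circ n}$. Let $T_n$ be the part of~$T$ up to level~$n$. The
Galois action on the roots defines the \emph{arboreal representations}
\[ \rho_a \colon \Gal_\Q \to \Aut(T) \qquad\text{and}\qquad
   \rho_a^n \colon \Gal_\Q \to \Aut(T_n) \,. \]
The first is surjective exactly when all the~$\rho_a^n$ are.

\begin{Question}
  When does surjectivity of~$\rho_a^2$ imply surjectivity of~$\rho_a$?
\end{Question}

The study of~$\rho_a$ goes back to Odoni~\cite{Odoni}. Surjectivity was proved
for families of integers by Stoll~\cite{Stoll1992} and Li~\cite{Li2020,Li2021},
and recently for a large set of rational numbers by Stoll~\cite{Stoll2026}.
See~\cite{Jones} for background. The four papers on surjectivity share the
following starting point.

\begin{Definition}
  Put $c_1 = -a$, and $c_n = f^{\circ n}(0)$ for $n \ge 2$. A family in~$\Q^\times$
  is \emph{$2$-independent} if it is linearly independent in the $\F_2$-vector
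  space $\Q^\times/\Q^{\times 2}$.
\end{Definition}

No~$c_n$ vanishes. Indeed, $f^{\circ n}(0)/a$ is a monic polynomial in~$a$ with
nonnegative integral coefficients and constant term~$1$, so its only possible
rational root is~$-1$.

\begin{Proposition}[\cite{Stoll1992}, Section~1] \label{P:crit}
  The map $\rho_a^n$ is surjective if and only if $(c_1, \ldots, c_n)$ is
  $2$-independent.
\end{Proposition}

\begin{proof}
  We recall a standard argument. For $F$ monic of degree~$d$, the discriminant
  of~$F(x^2)$ is $(-4)^d F(0) (\disc F)^2$. Taking $F = f^{\circ(m-1)}(x + a)$, we
  see inductively that $\disc f^{\circ m}$ is $c_m$ times a nonzero square.
  The $2$-group $\Aut(T_n)$ is generated by $n$ elements, one swap on each level,
  and the signs of its action on the levels $1, \ldots, n$ map it
  onto~$\{\pm 1\}^n$. So this is its Frattini quotient, and $\rho_a^n$ is
  surjective if and only if these $n$ signs give independent characters
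  of~$\Gal_\Q$. They are the characters attached to $\sqrt{c_1}, \ldots, \sqrt{c_n}$.
\end{proof}

Let $\alpha \approx -1.5437$ be the real root of $x^3 + 2x^2 + 2x + 2$, and let
$\alpha' \approx -1.3107$ be the larger of the real roots of
$x^6 + 3x^5 + 3x^4 + 3x^3 + 2x^2 + 1$. The main result of~\cite{Stoll2026},
Theorem~6.1 there, concerns $a \notin (-2, \alpha)$ with $(r,s)$ in one of six
classes modulo~$4$. For $a \notin (\alpha, \alpha')$, it says that $\rho_a$ is
surjective if $\rho_a^2$ is. For $a \in (\alpha, \alpha')$, it gives a list of
sufficient conditions; that the same implication holds in this interval is
\cite[Conjecture~6.2]{Stoll2026}. The proof rules out a relation among the~$c_n$
by means of its \emph{smallest} index. It needs two auxiliary characters
of~$\Q^\times$ with prescribed values on the entire sequence~$(c_n)$. These are
obtained from twelve separate criteria, which are combined in a case analysis
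over five intervals and the six classes.

Our purpose is to show that the proof gets simpler when one uses the
\emph{largest} index. For $n \ge 3$, we consider the Jacobi symbol~$J_n(k)$ of
$\bigl(f^{\circ k}(0) + f^{\circ (k+1)}(0)\bigr)/a$ modulo the odd part of the
numerator of~$c_n/a$. As a function of~$k$, it has period~$n$, and quadratic
reciprocity shows that it is constant apart from at most three consecutive
residues. This essentially prevents it from being a product of functions whose
periods are proper divisors of~$n$. So some prime that occurs in~$c_n$ to an odd
power has not occurred before, and $n$ is not the largest index of a relation.

No auxiliary characters have to be constructed, and $\alpha'$ plays no role.
We obtain Stoll's theorem together with his conjecture and one further class
modulo~$4$. The one tool we use that \cite{Stoll2026} does not need is the product
formula for the Hilbert symbol.

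Several ideas are borrowed. Sums of two terms of the critical orbit already
serve as moduli in~\cite{Stoll1992}. The use of consecutive terms, the control of
their sum for $a > \alpha$ (Lemma~\ref{L:sign}) and the stationarity in
Lemma~\ref{L:good}(2) are from~\cite{Stoll2026}; we reprove what we need.
For Lucas and Lehmer sequences, Jacobi symbols between terms were used to exclude
squares by Terjanian~\cite{Terjanian} and Rotkiewicz~\cite{Rotkiewicz}.
Granville~\cite{Granville}, starting from an observation of Lenstra, used them to
produce primitive prime divisors of odd multiplicity in Lucas sequences.
Theorem~\ref{T:prime} below is a dynamical analogue of his result.

The proof is complete in Section~\ref{S:main}. Section~\ref{S:list} only checks
that Stoll's sufficient conditions for $\alpha < a < \alpha'$ are special cases of
our criterion.

\subsection*{AI declaration}

This note was written by Claude (Anthropic). Its proofs use no machine
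computation and have not been formalized.


\section{Quadratic symbols}

Let $x \in \Q^\times$. For an odd prime~$p$, let $\chi_p(x)$ be the Legendre symbol
modulo~$p$ of $p^{-v_p(x)} x$. Let $\chi_4(x) \in \{\pm 1\}$ be the residue
of $2^{-v_2(x)} x$ modulo~$4$. We write $x \sim y$ in~$\Q_p$ when $x/y$ is a
square in~$\Q_p^\times$. This is so when $x/y \equiv 1 \bmod p$ for odd~$p$, and
when $x/y \equiv 1 \bmod 8$ for $p = 2$.

For $p$ a prime or~$\infty$, the Hilbert symbol $(x,y)_p$ equals~$1$ if
$x X^2 + y Y^2 = Z^2$ has a nontrivial solution in~$\Q_p$ (with $\Q_\infty = \R$),
and $-1$ otherwise. It is symmetric and bimultiplicative and has the following
properties; see~\cite[Chapter~III]{Serre}.
\begin{enumerate}[\upshape(H1)]
  \item \label{H1} $(x, -x)_p = 1$, and $(1 + x z^2, -x)_p = 1$ for all $z \in \Q$
        with $1 + x z^2 \neq 0$.
  \item \label{H2} $(x,y)_\infty = -1$ if and only if $x < 0$ and $y < 0$.
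  \item \label{H3} $(x,u)_p = \chi_p(u)^{v_p(x)}$ if $p$ is odd and $u$ is a
        $p$-adic unit.
  \item \label{H4} $(-1, x)_2 = \chi_4(x)$ and $(5, x)_2 = (-1)^{v_2(x)}$.
  \item \label{H5} $\prod_{p \le \infty} (x,y)_p = 1$ (quadratic reciprocity).
\end{enumerate}

To detect new primes in a product of Legendre symbols, we use a simple
observation on periodic sequences of signs.

\begin{Lemma} \label{L:period}
  Fix $n \ge 2$. For $J \colon \Z_{\ge 0} \to \{\pm 1\}$, set
  \[ E(J) = \sum_{0 \le k < n,\; J(k) = -1} x^k \in \F_2[x] \,. \]
  If $J$ is a finite product of functions each of which has a proper divisor
  of~$n$ as a period, then the cyclotomic polynomial~$\Phi_n$ divides~$E(J)$
  in~$\F_2[x]$.
\end{Lemma}

\begin{proof}
  We have $E(JJ') = E(J) + E(J')$. If $J$ has period $d \mid n$ with $d < n$,
  then $E(J)$ is a multiple of $(x^n - 1)/(x^d - 1)$, which is a multiple
  of~$\Phi_n$.
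\end{proof}


\section{Local information}

We divide the critical orbit by~$a$. For $k \ge 0$, define
\[ g_0 = 0\,, \qquad g_{k+1} = 1 + a g_k^2\,, \qquad
   h_k = g_k + g_{k+1} = 1 + g_k + a g_k^2 \,. \]
Then $c_1 = -a g_1$ and $c_k = a g_k$ for $k \ge 2$. The first values are
\[ g_1 = 1\,, \quad g_2 = a + 1\,, \qquad
   h_0 = 1\,, \quad h_1 = a + 2\,, \quad h_2 = a^3 + 2a^2 + 2a + 2 \,. \]
We look at these sequences over~$\R$ and over each~$\Q_p$.

\begin{Lemma} \label{L:sign}
  If $a > \alpha$, then $h_k > 0$ for all $k \ge 1$. If $a \le -2$, then
  $g_k < 0$ and $h_k < 0$ for all $k \ge 2$.
\end{Lemma}

\begin{proof}
  The case $a > 0$ is clear. If $\alpha < a < 0$, then $g_k \in [a + 1, 1]$ for
  $k \ge 1$ by induction. The concave function $1 + x + a x^2$ is positive on this
  interval, because its values at the endpoints are $h_2 > 0$ and $h_1 > 0$.
  If $a \le -2$, then $|g_k| \ge 1$ implies $g_{k+1} \le -1$.
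\end{proof}

\begin{Lemma} \label{L:good}
  Let $p \nmid s$ be a prime, so that all~$g_j$ lie in~$\Z_p$. Let $n \ge 1$ and
  $k \ge 0$.
  \begin{enumerate}[\upshape(1)]
    \item If $p \mid g_n$, then $(g_j)_{j \ge 0}$ and $(h_j)_{j \ge 0}$ have
          period~$n$ modulo~$p$.
    \item If $p \mid h_k$, then $g_j \equiv -g_k \bmod p$ for all $j > k$.
    \item The prime $p$ does not divide both $g_n$ and~$h_k$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  In~(1), we have $g_n \equiv g_0$. In~(2), $g_{k+1} \equiv -g_k$ is a fixed point
  of the even map $x \mapsto 1 + a x^2$ modulo~$p$. If both hold, then $(g_j \bmod p)$
  is periodic and eventually constant, so constant. But $g_0 = 0$ and $g_1 = 1$.
\end{proof}

\begin{Lemma} \label{L:bad}
  At the primes dividing~$2s$, the following hold.
  \begin{enumerate}[\upshape(1)]
    \item If $p \mid s$ is odd, then $g_{k+1} \sim h_k \sim a$ in~$\Q_p$ for $k \ge 1$.
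    \item If $s$ is even, then $g_k \sim h_k \sim a$ in~$\Q_2$ for $k \ge 3$.
          If $4 \mid s$, then also $h_2 \sim a$.
    \item If $r$ is even, then $g_k \equiv a + 1 \bmod 8$ for $k \ge 2$.
    \item If $r$ and $s$ are odd, then $h_k \sim -a$ in~$\Q_2$ for $k \ge 2$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  If $p \mid s$ and $k \ge 1$, then $v_p(a g_k) = -2^{k-1} v_p(s)$ by induction.
  Hence, in~$\Z_p$,
  \[ \frac{g_{k+1}}{a g_k^2} \equiv 1 \bmod s^{2^k - 1} \qquad\text{and}\qquad
     \frac{h_k}{a g_k^2} \equiv 1 \bmod s^{2^{k-1}} \,. \]
  This gives (1) and~(2). If $s$ is odd, then $g_{k+1} \equiv a + 1 \bmod 8$
  whenever $g_k$ is a $2$-adic unit. For even~$r$, this is so for all $k \ge 1$,
  giving~(3). For odd~$r$, it is so for all odd~$k$. Then $(g_k)_{k \ge 2}$ has
  period~$2$ modulo~$8$, and (4) follows from
  \[ a h_k \equiv a h_2 = (a + 1)^2 (a^2 + 1) - 1 \equiv -1 \bmod 8 \,. \qedhere \]
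\end{proof}


\section{\texorpdfstring{$J_n$ for $n \ge 3$}{J\_n for n >= 3}}

\begin{Definition}
  Let $\CA$ be the set of rational numbers other than $-1$ and~$0$ that lie
  outside the interval $(-2, \alpha)$. For $a \in \CA$, put $\eps = 1$ if
  $a > \alpha$ and $\eps = -1$ if $a \le -2$, and set
  \[ \eta = \eps \chi_4(t)\,, \qquad\text{where}\qquad
     t = \begin{cases} -r & \text{if $r$ and $s$ are odd,} \\
                       r + s & \text{if $r$ is even,} \\
                       r & \text{if $s$ is even.}
         \end{cases} \]
\end{Definition}

Thus $\eta = -1$ means precisely that $a$ satisfies one of the three conditions
of~\cite{Stoll2026}:
\begin{enumerate}[\upshape(C1)]
  \item \label{C1} $2 \nmid s$ and $r \equiv \eps \bmod 4$;
  \item \label{C2} $2 \nmid s$ and $r + s \equiv -\eps \bmod 4$;
  \item \label{C3} $2 \mid s$ and $r \equiv -\eps \bmod 4$.
\end{enumerate}

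\begin{Definition}
  For $n \ge 3$, let $P_n$ be the set of primes $p \nmid 2s$ such that $v_p(g_n)$
  is odd. By Lemma~\ref{L:good}(3), all~$h_k$ are units at these primes. We set
  \[ J_n(k) = \prod_{p \in P_n} \chi_p(h_k) \qquad \text{for $k \ge 0$.} \]
\end{Definition}

Clearly $J_n(0) = 1$. As an example, take $a = 1$. Then
$(h_0, \ldots, h_4) = (1, 3, 7, 31, 703)$, $P_4 = \{13\}$ and $P_5 = \{677\}$.
One period of~$J_4$ is $(1, 1, -1, -1)$, and one period of~$J_5$ is
$(1, -1, -1, -1, -1)$. The next result, which is the heart of the proof, explains
the minus signs at the end.

\begin{Proposition} \label{P:J}
  Let $a \in \CA$ and $n \ge 3$.
  \begin{enumerate}[\upshape(1)]
    \item If $s \not\equiv 2 \bmod 4$, then $J_n(k) = \eta$ for $2 \le k < n$.
    \item If $s \equiv 2 \bmod 4$, then $J_n(k) = \eta$ for $3 \le k < n$, and
          $J_n(1) = -1$.
  \end{enumerate}
\end{Proposition}

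\begin{proof}
  Let $k$ be one of the indices in the statement. Then $h_k \neq 0$ (by
  Lemma~\ref{L:sign} if $k \ge 2$, and since $a \neq -2$ if $k = 1$), so we can form
  \[ \lambda_p = (-g_k g_n,\, h_k)_p \,. \]

  Let $p \nmid 2s$. If $p \mid h_k$, then by Lemma~\ref{L:good}, $p \notin P_n$ and
  $-g_k g_n \equiv g_k^2 \not\equiv 0 \bmod p$, so $\lambda_p = 1$.
  If $p \nmid h_k$, then \ref{H3} gives
  \[ \lambda_p = \chi_p(h_k)^{v_p(g_k) + v_p(g_n)} = \chi_p(h_k)^{v_p(g_n)} \,, \]
  because $h_k \equiv 1 \bmod g_k$. So the product of these~$\lambda_p$
  is~$J_n(k)$, and by~\ref{H5},
  \begin{equation} \label{E:rec}
    J_n(k) = \lambda_\infty \cdot \lambda_2 \cdot \prod_{p \mid s,\; p \neq 2} \lambda_p \,.
  \end{equation}

  Assume that $k \ge 2$. Lemma~\ref{L:sign} shows that $\lambda_\infty = \eps$.
  For odd $p \mid s$, Lemma~\ref{L:bad}(1) gives
  $\lambda_p = (-1, a)_p = \chi_p(-1)^{v_p(s)}$, so these primes together
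  contribute~$\chi_4(s)$. To get $J_n(k) = \eta$, we therefore need
  $\lambda_2 = \chi_4(t/s)$. We read this off from Lemma~\ref{L:bad} and~\ref{H4}.
  \begin{itemize}
    \item Let $r$ and $s$ be odd. Then $h_k \sim -a$, and
          $(g_k, -a)_2 = (g_n, -a)_2 = 1$ by~\ref{H1}. So $\lambda_2 = \chi_4(-a)$.
    \item Let $r$ be even. Then $g_k g_n \sim 1$ and $h_k \equiv 2(a + 1) \bmod 8$.
          So $\lambda_2 = \chi_4(a + 1)$.
    \item Let $s$ be even. Then $g_n \sim h_k \sim a$, so
          $\lambda_2 = \chi_4(a) \cdot (g_k/a, a)_2$. The second factor is~$1$ for
          $k \ge 3$, since $g_k \sim a$. If $k = 2$, then $4 \mid s$ and
          $g_2/a = 1 + s/r$. This is a square in~$\Q_2$ if $8 \mid s$; otherwise
          $v_2(a) = -2$, and the factor is $(5, a)_2 = 1$.
  \end{itemize}

  Finally, let $k = 1$ and $s \equiv 2 \bmod 4$. Now $\lambda_p = (-g_n, h_1)_p$.
  We have $\lambda_\infty = 1$ by Lemma~\ref{L:sign} and $\lambda_p = (-a, a)_p = 1$
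  for odd $p \mid s$. In~$\Q_2$, we have $h_1 = a (1 + 2s/r) \sim 5a$, so
  $\lambda_2 = (-a, 5a)_2 = (-a, 5)_2 = -1$. By~\eqref{E:rec}, $J_n(1) = -1$.
\end{proof}


\section{The main result} \label{S:main}

\begin{Theorem} \label{T:prime}
  Let $a \in \CA$ satisfy one of \ref{C1}--\ref{C3} or $s \equiv 2 \bmod 4$.
  Then for each $n \ge 3$, there is a prime~$p$ such that $v_p(c_n)$ is positive
  and odd and $v_p(c_m) = 0$ for $1 \le m < n$.
\end{Theorem}

\begin{proof}
  A prime $p \in P_n$ does not divide~$r$, since $g_n \equiv 1 \bmod a$ in~$\Z_p$.
  So $v_p(c_m) = v_p(g_m)$ for all $m \ge 1$. Suppose that the claim fails for~$n$.
  Then each $p \in P_n$ divides some~$g_m$ with $1 \le m < n$. By
  Lemma~\ref{L:good}(1), $k \mapsto \chi_p(h_k)$ then has period $\gcd(m, n)$, which
  is a proper divisor of~$n$. The constant~$\eta$ has period~$1$. So $\Phi_n$
  divides $E = E(\eta J_n)$ by Lemma~\ref{L:period}.

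  On the other hand, $J_n(0) = 1$ and Proposition~\ref{P:J} show that
  \begin{align*}
    E &\in \{1,\ 1 + x\} && \text{if $s \not\equiv 2 \bmod 4$ (here $\eta = -1$),} \\
    E &\in \{1,\ x,\ 1 + x^2,\ x + x^2\} && \text{if $s \equiv 2 \bmod 4$.}
  \end{align*}
  The degree of~$\Phi_n$ exceeds~$2$ except for
  $\Phi_3 \equiv \Phi_6 \equiv 1 + x + x^2 \bmod 2$ and $\Phi_4 = 1 + x^2$.
  So we must have $n = 4$ and $s \equiv 2 \bmod 4$.

  In this last case, we use that $g_4 = (r + s) b/s^7$ with
  \[ b = r^6 + 3 r^5 s + 3 r^4 s^2 + 3 r^3 s^3 + 2 r^2 s^4 + s^6 \,. \]
  Since $b \equiv 3 \bmod 4$ and $b \equiv 1 \bmod 3$, neither $b$ nor~$-b$ is a
  square, so $v_p(b)$ is odd for some odd prime~$p$. From $b \equiv r^6 \bmod s$ and
  $b \equiv s^6 \bmod (r + s)$, we get $p \nmid s (r + s)$. Hence $p \in P_4$ and
  $p \nmid g_1 g_2$; also $p \nmid g_3$, as $g_4 = 1 + a g_3^2$. This contradicts
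  our assumption.
\end{proof}

In the terminology of~\cite{Stoll2026}, \emph{$a$ has~$\phi_0$} if some
homomorphism $\phi_0 \colon \Q^\times \to \{\pm 1\}$ maps every~$c_n$ to~$-1$, and
\emph{$a$ has~$\phi_1$} if some such homomorphism~$\phi_1$ maps $c_1$ to~$-1$ and
every other~$c_n$ to~$1$.

\begin{Theorem} \label{T:main}
  Let $a \in \CA$ satisfy one of \ref{C1}--\ref{C3} or $s \equiv 2 \bmod 4$.
  Then the following are equivalent.
  \begin{enumerate}[\upshape(i)]
    \item $\rho_a$ is surjective;
    \item $a$ has $\phi_0$ and~$\phi_1$;
    \item $(c_1, c_2)$ is $2$-independent, i.e., $\rho_a^2$ is surjective;
    \item $-rs$, $r(r+s)$ and $-s(r+s)$ are nonsquares.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  By Proposition~\ref{P:crit}, (i) says that $(c_n)_{n \ge 1}$ is $2$-independent.
  The values of a linear form on an independent family can be prescribed
  arbitrarily, so (i) implies~(ii). Next, (ii) implies~(iii), since
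  $\phi_0(c_1) = \phi_0(c_2) = \phi_1(c_1 c_2) = -1$. By Theorem~\ref{T:prime}, a
  product of~$c_m$ over distinct indices, the largest of which is at least~$3$,
  has odd valuation at some prime. So (iii) implies~(i). Finally, the numbers
  in~(iv) are $c_1$, $c_2$ and~$c_1 c_2$ up to squares.
\end{proof}

This contains the first assertion and part~(1) of \cite[Theorem~6.1]{Stoll2026},
as well as \cite[Conjecture~6.2]{Stoll2026}. The class
$(r, s) \equiv (\eps, 2) \bmod 4$ is not among \ref{C1}--\ref{C3}. It is covered by
the following statement, which applies for instance to $a = 1/2$ and $a = -3/2$.

\begin{Corollary}
  If $a \in \CA$ and $v_2(a) = -1$, then $\rho_a$ is surjective.
\end{Corollary}

\begin{proof}
  The three numbers in~(iv) are congruent to $2$, $3$ and~$2$ modulo~$4$.
\end{proof}


\section{The explicit conditions} \label{S:list}

Part~(2) of \cite[Theorem~6.1]{Stoll2026} lists sufficient conditions for
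surjectivity when $\alpha < a < \alpha'$. Theorem~\ref{T:main} replaces this list
by a necessary and sufficient condition. To recover the list as stated, we have
only to see that each entry makes $c_1$, $c_2$ and~$c_1 c_2$ nonsquares.

One entry refers to three groups of criteria (Z), (O) and~(T); a group is
satisfied when one of its members is. They are given in the middle column of
Table~\ref{Tab}, where $\chi_8(x) = 1$ if $2^{-v_2(x)} x \equiv \pm 1 \bmod 8$ and
$\chi_8(x) = -1$ otherwise. We leave out (O1), (T1) and~(T4), since each of them
requires $a > \alpha'$.

\begin{table}[htb]
  \small
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l|p{0.42\textwidth}|p{0.42\textwidth}}
    & Criterion & Consequence \\ \hline
    (Z1) & $|r|$ is a nonsquare
         & some prime has odd exponent in $c_1$ and~$c_2$ \\
    (Z2) & $q \mid r + 2s$ for a prime $q \equiv \pm 3 \bmod 8$
         & $c_1 \equiv c_2 \equiv 2 \bmod q$, a nonresidue \\
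    (Z3) & $q \mid r^2 + s^2$ and $\chi_q((r - s)s) = -1$ for a prime
           $q \equiv 5 \bmod 8$
         & modulo~$q$, $c_1$ has order~$4$ and $c_2 \equiv a - 1$; both are
           nonresidues \\
    (Z4) & $q \mid r$ and $\chi_q(-rs) = -1$, where $q$ is $8$ or a prime
           $\equiv 1 \bmod 4$
         & $c_2/c_1 \equiv -1 \bmod q$, so\newline
           $\chi_q(c_1) = \chi_q(c_2) = -1$ \\ \hline
    (O2) & $a \equiv 1 \bmod 4$
         & $c_1 \equiv 3$ and $c_1 c_2 \equiv 2 \bmod 4$ \\
    (O3) & $-rs$ is a nonsquare in~$\Q_q$ for a prime $q \mid s$; if $q = 2$ and
           $v_2(s) = 2$, then also $\chi_4(-rs) = -1$
         & $c_1 c_2 \sim -rs(1 + s/r)$, which is $\sim -rs$ in~$\Q_q$ if $q$ is odd
           or $8 \mid s$; otherwise $v_2(c_1 c_2)$ is odd or
           $\chi_4(c_1 c_2) = -1$ \\
    (O4) & $q \mid r$ and $\chi_q(-rs) = -1$, where $q$ is $4$ or a prime
           $\equiv 3 \bmod 4$
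         & $c_2/c_1 \equiv -1 \bmod q$, so\newline
           $\chi_q(c_1) = \chi_q(c_1 c_2) = -1$ \\ \hline
    (T2) & $q \mid r$ and $\chi_q(-rs) = 1$, where $q$ is $4$ or a prime
           $\equiv 3 \bmod 4$
         & $c_2/c_1 \equiv -1 \bmod q$, so\newline
           $\chi_q(c_2) = \chi_q(c_1 c_2) = -1$ \\
    (T3) & $q \mid r + s$, where $q$ is $4$ or a prime $\equiv 3 \bmod 4$; moreover,
           $\chi_q(-s(r+s)) = -1$ or $|r + s|$ is a nonsquare
         & $\chi_q(c_2) = \chi_q(c_1 c_2) = -1$ (note that $c_1 \equiv 1 \bmod q$),
           or some prime has odd exponent in $c_2$ and~$c_1 c_2$
  \end{tabular}
  \medskip
  \caption{The criteria of \cite[Section~5]{Stoll2026} and their effect on $c_1$
           and~$c_2$.}
  \label{Tab}
\end{table}

\begin{Corollary}
  Let $\alpha < a < \alpha'$ satisfy one of \ref{C1}--\ref{C3}. Each of the
  following implies that $\rho_a$ is surjective.
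  \begin{enumerate}[\upshape(a)]
    \item Modulo~$4$, the pair $(r, s)$ is $(1, 1)$, $(1, 3)$ or~$(3, 2)$.
    \item Modulo~$4$, it is $(2, 1)$; moreover, $r \equiv 2 \bmod 8$ or
          $s \equiv 5 \bmod 8$.
    \item Modulo~$4$, it is $(0, 3)$; moreover, $|r| \notin \Q_2^{\times 2}$ or
          $r + 2s \equiv \pm 6 \bmod 16$.
    \item We have $r \equiv 3 \bmod 8$, $4 \mid s$ and $s \not\equiv 4 \bmod 32$.
    \item At least two of {\upshape(Z)}, {\upshape(O)}, {\upshape(T)} are satisfied.
  \end{enumerate}
\end{Corollary}

\begin{proof}
  As $a < -1$, the integers $X = -r$, $Y = s$ and $Z = -(r + s)$ are positive and
  pairwise coprime. The numbers in Theorem~\ref{T:main}(iv) are $XY$, $XZ$
  and~$YZ$, so (iv) holds as soon as two of $X$, $Y$, $Z$ are nonsquares.
  \begin{enumerate}[\upshape(a)]
    \item Here $(X, Y, Z) \equiv (3, 1, 2)$, $(3, 3, 0)$ or $(1, 2, 3) \bmod 4$.
    \item We have $X \equiv 2 \bmod 4$. If $Y$ is a square, then
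          $s \equiv 1 \bmod 8$, so $r \equiv 2 \bmod 8$ and $Z \equiv 5 \bmod 8$.
    \item We have $Y \equiv 3 \bmod 4$. If $X$ and~$Z$ were both squares, then
          $|r| \in \Q_2^{\times 2}$ and $r + 2s = X - 2Z \equiv \pm 2 \bmod 16$,
          since $X$ is even and $Z$ is odd.
    \item We have $X \equiv 5 \bmod 8$. If $Y$ is a square, then $16 \mid Y$, so
          $Z \equiv 5 \bmod 8$.
    \item We use the last column of Table~\ref{Tab}, which follows directly from
          $c_1 = -a$ and $c_2 = a(a + 1)$. Under~(Z), $c_1$ and~$c_2$ are
          nonsquares; under~(O), so are $c_1$ and~$c_1 c_2$; under~(T), so are $c_2$
          and~$c_1 c_2$. Any two of these give Theorem~\ref{T:main}(iii). \qedhere
  \end{enumerate}
\end{proof}


\begin{thebibliography}{Odo88}

\bibitem[Gra12]{Granville}
  A.~Granville, \emph{Primitive prime factors in second-order linear recurrence
  sequences}, Acta Arith. \textbf{155} (2012), 431--452; arXiv:1212.6306.

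\bibitem[Jon13]{Jones}
  R.~Jones, \emph{Galois representations from pre-image trees: an arboreal survey},
  Publ. Math. Besan\c{c}on (2013), 107--136; arXiv:1402.6018.

\bibitem[Li20]{Li2020}
  H.-C.~Li, \emph{Arboreal Galois representation for a certain type of quadratic
  polynomials}, Arch. Math. \textbf{114} (2020), 265--269.

\bibitem[Li21]{Li2021}
  H.-C.~Li, \emph{On Stoll's criterion for the maximality of quadratic arboreal
  Galois representations}, Arch. Math. \textbf{117} (2021), 133--140.

\bibitem[Odo88]{Odoni}
  R.~W.~K.~Odoni, \emph{Realising wreath products of cyclic groups as Galois
  groups}, Mathematika \textbf{35} (1988), 101--113.

\bibitem[Rot83]{Rotkiewicz}
  A.~Rotkiewicz, \emph{Applications of Jacobi's symbol to Lehmer's numbers},
  Acta Arith. \textbf{42} (1983), 163--187.

\bibitem[Ser73]{Serre}
  J.-P.~Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics~7,
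  Springer, 1973.

\bibitem[Sto92]{Stoll1992}
  M.~Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials},
  Arch. Math. \textbf{59} (1992), 239--244.

\bibitem[Sto26]{Stoll2026}
  M.~Stoll, \emph{When do all iterates of $x^2 + a$ have maximal Galois group?},
  preprint (2026), arXiv:2611.14014.

\bibitem[Ter77]{Terjanian}
  G.~Terjanian, \emph{Sur l'\'equation $x^{2p} + y^{2p} = z^{2p}$},
  C.~R. Acad. Sci. Paris S\'er.~A--B \textbf{285} (1977), A973--A975.

\end{thebibliography}

\end{document}
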